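\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frE}{\mathfrak{E}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\dd}{\,\mathrm{d}}
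\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A density theorem for Gabor phase retrieval\\ of almost every signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnitudes of the Gabor transform on a lattice never determine all square-integrable signals up to global phase. We find the density at which they begin to determine almost all of them. Fix any separated sampling set and add an arbitrarily small Gaussian noise to an arbitrary signal. If the lower Beurling density of the set exceeds two, then the resulting signal is almost surely determined among all square-integrable functions, with a local H\"older estimate of every exponent below one. If the upper Beurling density is less than two, then it almost surely shares its samples with a continuum of other signals. In particular, the recoverable signals are prevalent for every lattice of density greater than two, while they are residual but shy for densities between one and two.
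\end{abstract}

\section{Introduction}

\emph{Sampled Gabor phase retrieval} is the task of reconstructing a signal $f \in L^2(\bbR)$ from the numbers $\abs{\calG f(\lambda)}$, $\lambda \in \Lambda$, where $\Lambda \subset \bbR^2$ is discrete and
\[
    \calG f(x,\omega) := 2^{1/4} \int_\bbR f(t) \rme^{-\pi(t-x)^2} \rme^{-2\pi\rmi t\omega} \dd t.
\]
We write $f \sim g$ if $f = \rme^{\rmi\alpha} g$ for some $\alpha \in \bbR$. A signal $f$ is \emph{determined on $\Lambda$} if every $g \in L^2(\bbR)$ with $\abs{\calG g} = \abs{\calG f}$ on $\Lambda$ satisfies $g \sim f$. The set of such signals is denoted by $\frE(\Lambda)$.

Spectrograms are usually sampled on lattices. The analysis of entire functions with equal magnitudes on parallel lines in \cite{W22} led to the discovery that $\frE(\Lambda) \neq L^2(\bbR)$ for every lattice, however fine \cite{AW22}. The undetermined signals are even dense \cite{ABSW24}. One would therefore like to know whether failure is the rule or the exception: which of $\frE(\Lambda)$ and its complement is the larger set? This problem is recorded in \cite{Phasebook}, and it is the guiding question of \cite{W25}, where $\frE(\Lambda)$ is shown to be dense as well.

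We show that the answer depends on the density of $\Lambda$, that the threshold is \emph{two}, and that the arithmetic structure of $\Lambda$ plays no role. Let $(h_n)_{n \geq 0}$ be the Hermite functions and let $(\xi_n)_{n \geq 0}$ be independent standard complex Gaussians. By a \emph{noisy signal} we mean
\begin{equation}\label{eq:noisy}
    \bff = f_0 + \sum_{n \geq 0} \sigma_n \xi_n h_n, \qquad \sum_{n \geq 0} \sigma_n^2 < \infty, \qquad \sigma_n \geq (n+2)^{-s},
\end{equation}
where $f_0 \in L^2(\bbR)$ and $s > 0$ are arbitrary. Since $s$ may be large, the noise may be as small as we please. We denote the lower and upper Beurling densities by $D^-$ and $D^+$.

\begin{theorem}\label{thm:main}
    Let $\Lambda \subset \bbR^2$ be separated and let $\bff$ be a noisy signal.
    \begin{enumerate}
        \item[(i)] If $D^-(\Lambda) > 2$, then $\bff$ is almost surely determined on $\Lambda$. Moreover, almost surely, for every $\theta \in (0,1)$ and every bounded $B \subset \bbR^2$ there is a constant $C = C(\bff,\Lambda,\theta,B)$ such that
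        \[
            \min_{\alpha \in \bbR} \sup_B \abs{\calG g - \rme^{\rmi\alpha} \calG \bff} \leq C \delta^\theta
        \]
        for all $g \in L^2(\bbR)$ with $\delta := \sup_\Lambda \big\lvert \abs{\calG g} - \abs{\calG \bff} \big\rvert \leq 1$.
        \item[(ii)] If $D^+(\Lambda) < 2$, then almost surely there is a continuum of pairwise inequivalent $g \in L^2(\bbR)$ with $\abs{\calG g} = \abs{\calG \bff}$ on $\Lambda$.
    \end{enumerate}
\end{theorem}

Thus $a\bbZ \times b\bbZ$ determines almost every signal if $ab < \tfrac12$ and almost none if $ab > \tfrac12$. We stress that the sampling set is deterministic and that nothing is assumed about the competitor $g$.

The theorem can be restated without reference to a particular noise. A Borel subset of $L^2(\bbR)$ is \emph{shy} if some Borel probability measure vanishes on all of its translates, and \emph{prevalent} if its complement is shy \cite{HSY92}.

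\begin{corollary}\label{cor:size}
    Let $\Lambda \subset \bbR^2$ be separated. Then $\frE(\Lambda)$ is a $G_\delta$ set. It is empty if $D^+(\Lambda) < 1$ and residual if $D^-(\Lambda) > 1$. It is shy if $D^+(\Lambda) < 2$ and prevalent if $D^-(\Lambda) > 2$.
\end{corollary}

For densities between one and two, category and measure thus give opposite answers.

\section{Notation, preliminaries and earlier work}

\subsection{Notation}

We write $\phi(z) := \pi\abs{z}^2/2$ and $\ip{z} := 2 + \abs{z}$, and $B_r$ is the closed disc of radius $r$ about the origin. The set $\Lambda$ is always \emph{separated}: distinct points are at least $s_\Lambda > 0$ apart. Its Beurling densities are
\[
    D^-(\Lambda) := \liminf_{r \to \infty} \inf_z \frac{\abs{\Lambda \cap (z+B_r)}}{\pi r^2}, \qquad D^+(\Lambda) := \limsup_{r \to \infty} \sup_z \frac{\abs{\Lambda \cap (z+B_r)}}{\pi r^2}.
\]

The Fock space $\calF^2$ consists of the entire functions $F$ with $\norm{F} := \norm{F\rme^{-\phi}}_{L^2(\bbC)} < \infty$. The Bargmann transform $\calB : L^2(\bbR) \to \calF^2$ is unitary and sends $h_n$ to $e_n(z) := (\pi^n/n!)^{1/2} z^n$. Identifying $(x,\omega)$ with $x - \rmi\omega$, we have $\abs{\calG f} = \abs{\calB f}\rme^{-\phi}$ \cite[Section~3.4]{G01}. We shall work in $\calF^2$ and put $\bfF := \calB\bff$. The unit vectors $\kappa_w(z) := \rme^{\pi\overline w z - \phi(w)}$ satisfy
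\[
    \ip{F,\kappa_w} = F(w)\rme^{-\phi(w)}, \qquad \abs{\kappa_w(z)} = \rme^{\phi(z)-\phi(z-w)}.
\]
It follows that $\abs{F}\rme^{-\phi}$ is bounded by $\norm{F}$ and is Lipschitz with constant $\sqrt\pi\norm{F}$. Cauchy's estimate gives $\abs{F''(z)} \leq C\norm{F}\ip{z}^2\rme^{\phi(z)}$. The zero set of $F$ is $Z(F)$. The \emph{real Gram matrix} of vectors $v_i$ is $(\Re\ip{v_i,v_j})_{i,j}$.

The letters $C$ and $c$ denote positive constants which may change from line to line. Unless we say otherwise, they depend only on $\Lambda$, on $s$, and on the parameters $K$ and $\theta$ when these are present. The same applies to the meaning of ``large''. For events that are not evidently measurable, $\bbP$ means outer probability.

\subsection{Preliminaries}

We need the sufficiency parts of the density theorems for the Fock space \cite{L92,S92,SW92}.

\begin{theorem}\label{thm:seip}
    Let $\Gamma \subset \bbC$ be separated.
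    \begin{enumerate}
        \item[(a)] If $D^-(\Gamma) > a > 0$, there is $M$ such that $\sup_\bbC \abs{\Psi}\rme^{-a\phi} \leq M\sup_\Gamma \abs{\Psi}\rme^{-a\phi}$ for every entire $\Psi$ for which the left-hand side is finite.
        \item[(b)] If $D^+(\Gamma) < 1$, the eigenvalues of all finite Gram matrices of the family $(\kappa_\gamma)_{\gamma \in \Gamma}$ have a common positive lower bound.
    \end{enumerate}
\end{theorem}

We shall combine this with a simple splitting. Tile the plane by large squares and deal the points of $\Gamma$ in each square cyclically into $n$ classes. If the squares are large enough, each class has upper density at most $D^+(\Gamma)/n + \varepsilon$, where $\varepsilon > 0$ is given.

Let $\Pi_R$ be the orthogonal projection onto the polynomials of degree at most $R^3$. For large $R$ and $w \in B_R$,
\begin{equation}\label{eq:truncation}
    \norm{\kappa_w - \Pi_R\kappa_w}^2 \leq \sum_{n > R^3} \frac{(\pi R^2)^n}{n!} \leq \rme^{-2R^2}.
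\end{equation}

\begin{lemma}\label{lem:smallball}
    Let $R$ be large and let $v_1,\dots,v_m$, $m \leq R^3$, be unimodular multiples of vectors $\kappa_w$ with $w \in B_R$. Suppose that their real Gram matrix has determinant $\Delta$ and no eigenvalue below $\rme^{-R}$. Then, for all $\delta_i > 0$,
    \[
        \bbP\big( \abs{\Re\ip{\bfF,v_i}} \leq \delta_i \text{ for all } i \big) \leq R^{Cm}\Delta^{-1/2}\,\delta_1\cdots\delta_m.
    \]
\end{lemma}

\begin{proof}
    By \eqref{eq:truncation}, every real linear combination $v$ of the $v_i$ satisfies $\norm{\Pi_R v} \geq \norm{v}/2$. Hence the variance of $\Re\ip{\bfF,v}$ is $\tfrac12\sum_n \sigma_n^2\abs{\ip{e_n,v}}^2 \geq R^{-C}\norm{v}^2$. The covariance matrix of the Gaussian vector $(\Re\ip{\bfF,v_i})_i$ therefore dominates $R^{-C}$ times the real Gram matrix, and the density of this vector is at most $R^{Cm}\Delta^{-1/2}$.
\end{proof}

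To control complex values, we apply the lemma to $\kappa_w$ and $\rmi\kappa_w$ together. The real Gram matrix then has the eigenvalues of the ordinary Gram matrix, each repeated twice.

For $K \in \bbN$, let $\calR_K$ be the set of $F \in \calF^2$ with $\norm{F} \leq K$ and
\[
    \abs{F(z)} \geq \ip{z}^{-K}\rme^{\phi(z)} \text{ on } \Lambda \cup \{0\}, \qquad \abs{F(z)} + \abs{F'(z)} \geq \ip{z}^{-K}\rme^{\phi(z)} \text{ on } \bbC.
\]

\begin{lemma}\label{lem:regular}
    Almost surely, $\bfF \in \calR_K$ for some $K$.
\end{lemma}

\begin{proof}
    Let $R$ be a large integer and $t = R^{-A}$. By Lemma~\ref{lem:smallball}, the probability that $\abs{\bfF}\rme^{-\phi} \leq t$ somewhere on $(\Lambda \cup \{0\}) \cap B_R$ is at most $R^Ct^2$.

    Suppose that $\norm{\bfF} \leq R$ and that $\abs{\bfF} + \abs{\bfF'} \leq t^2\rme^\phi$ at a point of $B_{R-1}$. By Taylor's formula, $\abs{\bfF}\rme^{-\phi} \leq R^Ct^2$ at two neighbouring points $w,w+t$ of $t(\bbZ+\rmi\bbZ) \cap B_R$. The Gram matrix of $\kappa_w,\kappa_{w+t}$ has eigenvalues $1 \pm \rme^{-\pi t^2/2}$. So this has probability at most $R^Ct^6$ for each $w$, and at most $R^Ct^4$ in total. The constants do not depend on $A$. We choose $A$ large and apply the Borel--Cantelli lemma.
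\end{proof}

Every $F \in \calR_K$ has simple zeroes. Jensen's and Taylor's formulae show that
\begin{equation}\label{eq:zeroes}
    \abs{Z(F) \cap B_r} \leq C\ip{r}^2, \qquad \dist\big(p,(Z(F) \setminus \{p\}) \cup \Lambda \cup \{0\}\big) \geq \ip{p}^{-C}
\end{equation}
for $p \in Z(F)$. Furthermore,
\begin{equation}\label{eq:lower}
    \abs{F(z)} \geq \ip{z}^{-C}\min\{1,\dist(z,Z(F))\}\,\rme^{\phi(z)}.
\end{equation}
Indeed, if $\abs{F(z)} \leq \ip{z}^{-C}\rme^{\phi(z)}$ with $C$ large, then $\abs{F'(z)} \geq \tfrac12\ip{z}^{-K}\rme^{\phi(z)}$, and Rouch\'e's theorem yields a zero within distance $2\abs{F(z)/F'(z)}$ of $z$.

\subsection{Background and relation to the literature}

Counterexamples on lattices exist for every window \cite{AW22,GL22}. Two ways around them have been explored. The first is to restrict both the signal and its competitors, for instance to functions supported in a given interval \cite{GL23}. The second is to change the measurements. All of $L^2(\bbR)$ can be recovered from square-root lattices \cite{GL25}, from unions of three perturbed lattices of total density above twelve \cite{GLR25a}, and from specially constructed separated sets \cite{DGLT26}. It can also be recovered with four windows \cite{GLR25b}, in which case any separated set of lower density above two suffices \cite{SZ26}.

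The closest earlier work on a single window, a given lattice and arbitrary competitors is \cite{ABSW24,W25}. The first of these papers shows that the Gaussian is determined on $a\bbZ^2$ for $a < 1$. The second treats signals whose Bargmann transforms have small exponential type. In particular, it proves that finite linear combinations of Hermite functions are determined whenever $D^-(\Lambda) > 1$. All of these signals have very rapidly decaying Gabor transforms, and together they form a shy set.

The number two is suggested by finite dimensions. Almost every vector in $\bbC^n$ is determined by $2n$ generic phaseless measurements \cite{BCE06}, and fewer do not suffice \cite{X26}. That count does not carry over directly. Our measurement vectors are not generic, and uniqueness is not preserved under limits of finite-dimensional truncations.

Several ideas below have known models. Weighing a covering number against a small ball probability is a standard way of proving prevalence. Lemma~\ref{lem:key} was suggested by the theorems of Clifford and Martens for curves made of two lines glued at finitely many points (see \cite{C10}). The relations in Section~\ref{sec:below} are analogues of equilibrium stresses in rigidity theory \cite{C05}. Polynomial inequalities for differences of squared magnitudes, as in Subsection~\ref{ssec:few}, also appear in \cite{DGLT26}. We use no results from these three papers.

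\section{Uniqueness above density two}

In this section $D^-(\Lambda) > 2$. Removing a point only strengthens Theorem~\ref{thm:main}(i), so we assume that $0 \notin \Lambda$. We fix $K$, and $\ell$ denotes a large integer.

The plan is as follows. If $\abs{G} = \abs{F}$ on $\Lambda$, then $G/F$ is unimodular on $\Lambda$ and its poles are zeroes of $F$. Now $k$ poles and their residues carry $4k$ real parameters, while prescribing $k$ zeroes of $\bfF$ imposes $2k$ real conditions. We show that the samples leave only about $(2-c)k$ of the parameters free. Hence $G/\bfF$ can have only few significant poles, and this will force it to be constant.

\subsection{Rational functions with prescribed arguments}

For a set $P$ of $k$ points, let $V_P$ be the space of functions
\[
    \psi(z) = \sum_{p \in P} \Big( \frac{a_p}{z-p} + \frac{b_p}{(z-p)^2} \Big), \qquad \norm{\psi}_P^2 := \sum_{p \in P} \big(\abs{a_p}^2 + \abs{b_p}^2\big).
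\]
Its real dimension is $4k$. We put $\Lambda_P := \{\lambda \in \Lambda \mid \dist(\lambda,P) \leq \ell\}$ and $\eta := \exp(-\ell^{3/2})$.

\begin{lemma}\label{lem:key}
    There is $c_0 \in (0,1)$, depending only on $\Lambda$, such that the following holds for large $\ell$. Let $F \in \calR_K$, let $P \subset Z(F) \cap B_{\rme^\ell}$ have $k \geq 1$ elements, and let $u_\lambda$ be unimodular numbers. If $E \subset V_P$ is a real subspace with
    \[
        \abs{\Im(u_\lambda\psi(\lambda))} \leq \eta\norm{\psi}_P, \qquad \psi \in E,\ \lambda \in \Lambda_P,
    \]
    then $\dim_\bbR E \leq (1-c_0)(2k+1)$.
\end{lemma}

The idea is that a larger space would allow us to multiply samples by powers of $\overline\lambda$ without leaving $V_P$. We could then concentrate the samples at a single point, which the sampling theorem forbids.

\begin{proof}
    Choose $\gamma > 0$ with $a := 2 + 4\gamma/\pi < D^-(\Lambda)$, and set
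    \[
        w_{x,y}(z) := \exp\big(-2\phi(z) - \gamma\abs{z-x}^2 - \gamma\abs{z-y}^2\big), \qquad x,y \in \bbC.
    \]
    This is $\rme^{-a\phi}$ times the modulus of a zero-free entire function. Split $\Lambda$ into finitely many classes so sparse that the complement of each has lower density greater than $a$. Theorem~\ref{thm:seip}(a) gives $M$ such that
    \begin{equation}\label{eq:sampling}
        \sup_\bbC \abs{\Psi}w_{x,y} \leq M\sup_{\Lambda \setminus \{\lambda_0\}} \abs{\Psi}w_{x,y}
    \end{equation}
    for all $x,y \in \bbC$, all $\lambda_0 \in \Lambda$ and all entire $\Psi$ for which the left-hand side is finite.

    The functions $t^n\rme^{-\gamma t}$ span a dense subspace of $C_0[0,\infty)$, because the Laplace transform of an annihilating measure vanishes to infinite order at $\gamma$. So there is a polynomial $Q$, of degree at most some $q \geq 1$, with
    \[
        Q(0) = 1, \qquad \abs{Q(t)}\rme^{-\gamma t} \leq \frac{1}{2M} \quad \text{for } t \geq s_\Lambda^2.
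    \]
    Put $c_0 := 1/(q+1)$ and suppose that $(q+1)\dim_\bbR E > q(2k+1)$.

    Multiplication by $z$ maps $V_P$ into $V_P + \bbC$. Therefore
    \[
        \alpha_{j+1} + \rmi\beta_{j+1} = z(\alpha_j + \rmi\beta_j), \qquad 0 \leq j < q,
    \]
    is a system of $2q(2k+1)$ real linear equations for $\alpha_0,\beta_0,\dots,\alpha_q,\beta_q \in E$. By our supposition it has a non-zero solution. We normalise it so that the largest of the norms of the $\alpha_j$ and $\beta_j$ is one, and we put $\psi_j := \alpha_j - \rmi\beta_j$. On $\Lambda_P$, the numbers $u_\lambda\alpha_j(\lambda)$ and $u_\lambda\beta_j(\lambda)$ are real up to an error $\eta$. Hence $u_\lambda\psi_j(\lambda)$ is, up to $O(\eta)$, the complex conjugate of $\lambda^ju_\lambda(\alpha_0+\rmi\beta_0)(\lambda)$, and we obtain
    \begin{equation}\label{eq:conjugate}
        \psi_j(\lambda) = \overline\lambda^{\,j}\psi_0(\lambda) + O(\rme^{C\ell}\eta), \qquad \abs{\alpha_j(\lambda)},\abs{\beta_j(\lambda)} \leq \abs{\psi_j(\lambda)} + C\eta
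    \end{equation}
    for $\lambda \in \Lambda_P$. Since $\abs{F(z)/(z-p)} \leq C\rme^{\phi(z)}$ for $p \in P$ and $k \leq C\rme^{2\ell}$, the functions $F^2\alpha_j$ and $F^2\beta_j$ are entire and bounded by $\rme^{C\ell+2\phi}$.

    One of the $\alpha_j,\beta_j$, say $\chi$, has a coefficient of modulus at least $\rme^{-C\ell}$ at some $p \in P$. Cauchy's formula on a circle of radius $\rme^{-C\ell}$ about $p$, together with \eqref{eq:zeroes} and \eqref{eq:lower}, gives $\sup\abs{F^2\chi}w_{p,p} \geq \rme^{-C\ell}$. By \eqref{eq:sampling}, a bound of the same form holds at a point of $\Lambda$. This point must lie within $C\sqrt\ell$ of $p$, so \eqref{eq:conjugate} applies to it. We conclude that
    \[
        m := \max_{\lambda \in \Lambda} \abs{(F^2\psi_0)(\lambda)}\,\rme^{-2\phi(\lambda)-\gamma\abs{\lambda-p}^2} \geq \rme^{-C\ell}.
    \]
    Let the maximum be attained at $\lambda_0$. Again $\abs{\lambda_0-p} \leq C\sqrt\ell$.

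    Write $Q((z-\lambda_0)(\zeta-\overline{\lambda_0})) = \sum_{j=0}^q Q_j(z)\zeta^j$ and consider the entire function $\Psi := F^2\sum_j Q_j\psi_j$. We have $\abs{Q_j(z)} \leq \rme^{C\ell}\ip{z-p}^q$. Thus $\abs{\Psi}w_{p,\lambda_0} \leq \rme^{C\ell-\gamma\ell^2}$ for $\abs{z-p} > \ell$. For $\lambda \in \Lambda$ with $\abs{\lambda-p} \leq \ell$, equation \eqref{eq:conjugate} gives
    \[
        \Psi(\lambda) = Q(\abs{\lambda-\lambda_0}^2)\,(F^2\psi_0)(\lambda) + O(\rme^{C\ell}\eta)\,\rme^{2\phi(\lambda)}.
    \]
    Both $\rme^{C\ell-\gamma\ell^2}$ and $\rme^{C\ell}\eta$ are $o(m)$ as $\ell \to \infty$. So $\abs{\Psi}w_{p,\lambda_0}$ equals $m + o(m)$ at $\lambda_0$ and is at most $m/(2M) + o(m)$ on the rest of $\Lambda$. This contradicts \eqref{eq:sampling}.
\end{proof}

\subsection{Counting quotients with unimodular samples}

We introduce the parameters
\[
    N := \ell^3, \qquad J := \ell^2, \qquad \epsilon := 2^{-\ell^2}, \qquad j_0 := \lceil \ell^{3/2} \rceil.
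\]
Note that $\rme^{C\ell}/\eta$ is eventually smaller than any fixed positive power of $1/\epsilon$. We call $(F,G) \in \calR_K \times \calF^2$ \emph{admissible} if $\sup_\Lambda \big\lvert\abs{F}-\abs{G}\big\rvert\rme^{-\phi} \leq \epsilon^J$. In this case $\abs{G} \leq C\rme^\phi$ by Theorem~\ref{thm:seip}(a).

Fix $\rho \in (0,1)$ such that $B_{2\rho}$ contains no point of $\Lambda$ and no zero of any $F \in \calR_K$. For an admissible pair, \eqref{eq:zeroes} and \eqref{eq:lower} show that $G/F = O(\abs{z}^C)$ on a sequence of circles with radii tending to infinity. The residue theorem then yields
\begin{equation}\label{eq:expansion}
    H(z) := \Big(\frac\rho z\Big)^N \frac{G(z)}{F(z)} = \sum_{n=1}^N c_n\Big(\frac\rho z\Big)^n + \sum_i \frac{r_i}{z-p_i},
\end{equation}
where $p_i \in Z(F)$, $\abs{c_n} \leq C$ and $\abs{r_i} \leq (\rho/\abs{p_i})^{N-C}$. For each admissible pair we fix an enumeration with $\abs{r_1} \geq \abs{r_2} \geq \cdots$, and we set
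\[
    k_j := \abs{\{i \mid \abs{r_i} > \epsilon^j\}}, \qquad \Sigma_j := k_0 + \dots + k_{j-1}, \qquad 0 \leq j \leq J.
\]
We call $(k_0,\dots,k_J)$ the \emph{profile} of the pair. With $\rho_t := \rho\epsilon^{-t/N} = \rho\,2^{t/\ell}$, we have
\begin{equation}\label{eq:poles}
    \abs{p_i} \leq \rho_{j+1/2} \leq \rme^\ell \quad (i \leq k_j), \qquad k_j \leq C\rme^{2\ell}, \qquad \sum_{i > k_j} \abs{r_i} \leq \rme^{C\ell}\epsilon^j.
\end{equation}
For the last bound, note that the poles outside $B_{\rme^\ell}$ contribute at most $\rme^{-\ell(N-C)} \leq \rme^{C\ell}\epsilon^J$. Finally, admissibility gives
\begin{equation}\label{eq:modulus}
    \big\lvert \abs{H(\lambda)} - (\rho/\abs{\lambda})^N \big\rvert \leq \epsilon^J, \qquad \lambda \in \Lambda.
\end{equation}

We record $H$ at precision $\epsilon^j$ by the vector
\[
    v_j := \big( (c_n)_{n \leq N},\ (r_i, r_ip_i)_{i \leq k_j} \big) \in \bbR^{2N+4k_j}.
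\]
Fix a profile. Let $T_j$ be the number of half-open cubes of the grid of mesh $\epsilon^j$ which contain the vector $v_j$ of an admissible pair with this profile.

\begin{lemma}\label{lem:count}
    For large $\ell$ and $j_0 \leq j \leq J$,
    \[
        T_j \leq \epsilon^{-(2-c_0)\Sigma_j - 24k_j - 9NJ - 8j_0k_{j_0}}.
    \]
\end{lemma}

\begin{proof}
    The coordinates of $v_j$ are bounded by $C$, so $T_{j_0} \leq \epsilon^{-2j_0(2N+4k_{j_0})}$. It therefore suffices to prove that, for $j_0 \leq j < J$ and $k := k_{j-2}$,
    \begin{equation}\label{eq:step}
        T_{j+1} \leq T_j\,\epsilon^{-(2-c_0)k - 8(k_{j+1}-k) - 5N}.
    \end{equation}

    Fix the cube containing $v_j$. Consider the coordinates of $v_{j+1}$ that come from the $c_n$ and from the indices $k < i \leq k_{j+1}$. Each lies in a known interval of length at most $2\rme^\ell\epsilon^j$; for $i > k_j$, this is because $\abs{r_i} \leq \epsilon^j$. Hence there are at most $\epsilon^{-4N-8(k_{j+1}-k)}$ ways of specifying their grid intervals of length $\epsilon^{j+1}$. Fix these too. We must show that at most $\epsilon^{-(2-c_0)k-1}$ cubes remain for the other $4k$ coordinates, and we may assume $k \geq 1$.

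    Choose one pair $(F,G)$ compatible with our choices and put $P := \{p_1,\dots,p_k\}$. To any other compatible pair, whose data we mark with tildes, we associate
    \[
        \psi(z) := \epsilon^{-j}\sum_{i \leq k} \Big( \frac{\tilde r_i - r_i}{z-p_i} + \frac{\tilde r_i(\tilde p_i - p_i)}{(z-p_i)^2} \Big) \in V_P.
    \]
    Since $\tilde r(\tilde p-p) = (\tilde r\tilde p - rp) - p(\tilde r-r)$, we have $\norm{\psi}_P \leq \rme^{C\ell}$. We claim that
    \begin{equation}\label{eq:linear}
        \tilde H - H = \epsilon^j\psi + O(\rme^{C\ell}\epsilon^{j+1}) \qquad \text{on } \Lambda \cap B_{\rme^\ell}.
    \end{equation}
    Indeed, these points are at distance at least $\rme^{-C\ell}$ from all poles, and
    \begin{align*}
        \frac{\tilde r}{z-\tilde p} - \frac{r}{z-p} &= \frac{\tilde r-r}{z-p} + \frac{\tilde r(\tilde p-p)}{(z-p)(z-\tilde p)} \\
        &= \frac{\tilde r-r}{z-p} + \frac{\tilde r(\tilde p-p)}{(z-p)^2} + \frac{\tilde r(\tilde p-p)^2}{(z-p)^2(z-\tilde p)}.
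    \end{align*}
    The first line deals with the indices $k < i \leq k_{j+1}$. For $i \leq k$ we use the second, where $\abs{\tilde r} > \epsilon^{j-2}$ implies $\abs{\tilde r(\tilde p-p)^2} \leq \rme^{C\ell}\epsilon^{j+2}$. The $c_n$ agree up to $2\epsilon^{j+1}$, and \eqref{eq:poles} bounds the remaining terms. This proves \eqref{eq:linear}.

    Since $j \geq j_0$, we have $\rho_{j-1} - \rho_{j-3/2} \geq c\,2^{\sqrt\ell}/\ell \geq \ell$. Hence $\Lambda_P \subset B_{\rho_{j-1}}$, and \eqref{eq:modulus} shows that $\abs{H} \geq \epsilon^{j-1}/2$ and $\big\lvert\abs{\tilde H}-\abs{H}\big\rvert \leq 2\epsilon^{j+1}$ on $\Lambda_P$. We insert this and \eqref{eq:linear} into
    \[
        2\Re\big(\overline H(\tilde H-H)\big) = \abs{\tilde H}^2 - \abs{H}^2 - \abs{\tilde H-H}^2
    \]
    and divide by $\epsilon^j\abs{H}$. With $u_\lambda := \rmi\overline{H(\lambda)}/\abs{H(\lambda)}$, the result is
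    \[
        \abs{\Im(u_\lambda\psi(\lambda))} \leq \rme^{C\ell}\epsilon, \qquad \lambda \in \Lambda_P.
    \]

    Take an orthonormal basis of right singular vectors of the real linear map $\psi \mapsto (\Im(u_\lambda\psi(\lambda)))_{\lambda \in \Lambda_P}$ on $V_P$. By Lemma~\ref{lem:key}, at most $(2-2c_0)k+1$ of the $4k$ singular values are smaller than $\eta$. The corresponding coordinates of $\psi$ are bounded by $\rme^{C\ell}$, and all others are bounded by $\rme^{C\ell}\epsilon/\eta$. So the possible $\psi$ are covered by
    \[
        \epsilon^{-(2-2c_0)k-1}\,(\rme^{C\ell}/\eta)^{4k}
    \]
    cubes of side $\rme^{-3\ell}\epsilon$. The vector $(\tilde r_i,\tilde r_i\tilde p_i)_{i \leq k}$ is an affine function of $\psi$ with Lipschitz constant at most $2\rme^\ell\epsilon^j$. The image of each of these cubes thus has diameter less than $\epsilon^{j+1}$ and meets at most $2^{4k}$ grid cubes. As $(2\rme^{C\ell}/\eta)^4 \leq \epsilon^{-c_0}$, this proves \eqref{eq:step}.
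\end{proof}

\begin{proposition}\label{prop:fewpoles}
    Let $\theta \in (0,1)$ and let $\ell$ be large. The probability that there is an admissible pair $(\bfF,G)$ with $k_{\lfloor\theta J\rfloor} \geq \ell^{7/2}$ is at most $2^{-\ell^4/2}$.
\end{proposition}

\begin{proof}
    Fix a profile with $k_{\lfloor\theta J\rfloor} \geq \ell^{7/2}$. For $(1+\theta)J/2 \leq j < J$ we have $\Sigma_j \geq \tfrac12(1-\theta)Jk_{\lfloor\theta J\rfloor}$, and therefore
    \[
        9NJ + 8j_0k_{j_0} \leq C\ell^{-1/2}\Sigma_j \leq c_0\Sigma_j/4.
    \]
    Some $j$ in this range satisfies $k_j \leq c_0\Sigma_j/50$. Otherwise $\Sigma_j$ would grow geometrically, giving $\Sigma_J \geq \rme^{c\ell^2}$ in contradiction with \eqref{eq:poles}. Fix such a $j$.

    Consider one of the $T_j$ cubes and choose an admissible pair $(F,G)$ belonging to it. If $(\tilde F,\tilde G)$ belongs to the same cube, then $r_i(\tilde p_i-p_i) = (\tilde r_i\tilde p_i - r_ip_i) - \tilde p_i(\tilde r_i-r_i)$ is $O(\rme^\ell\epsilon^j)$. Since $\abs{\tilde F}\rme^{-\phi}$ is Lipschitz and vanishes at $\tilde p_i$,
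    \begin{equation}\label{eq:nearzero}
        \abs{\ip{\tilde F,\kappa_{p_i}}} \leq \rme^{C\ell}\epsilon^j/\abs{r_i}, \qquad i \leq k_j.
    \end{equation}
    The functions $\rme^{\phi(p_i)}F(z)/(F'(p_i)(z-p_i))$ are biorthogonal to the $\kappa_{p_i}$ and have norm at most $\rme^{C\ell}$. Hence the Gram matrix of the $\kappa_{p_i}$ has no eigenvalue below $\rme^{-C\ell}$. Moreover, $\prod_{i \leq k_j}(\epsilon^j/\abs{r_i}) \leq \epsilon^{\Sigma_j}$, because a pole that is first counted in $k_n$ has $\abs{r_i} > \epsilon^n$ and is counted $j-n$ times in $\Sigma_j$. By Lemma~\ref{lem:smallball} with $R = \rme^\ell$, the probability that $\bfF$ satisfies \eqref{eq:nearzero} is at most $\rme^{C\ell k_j}\epsilon^{2\Sigma_j} \leq \epsilon^{2\Sigma_j-k_j}$.

    By Lemma~\ref{lem:count}, our profile thus occurs with probability at most
    \[
        \epsilon^{c_0\Sigma_j - 25k_j - 9NJ - 8j_0k_{j_0}} \leq \epsilon^{c_0\Sigma_j/4} \leq \epsilon^J = 2^{-\ell^4}.
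    \]
    There are at most $\rme^{C\ell^3}$ profiles.
\end{proof}

\subsection{Quotients with few significant poles}\label{ssec:few}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
    We combine Lemma~\ref{lem:regular}, Proposition~\ref{prop:fewpoles} and the Borel--Cantelli lemma. Almost every realisation $F$ of $\bfF$ lies in some $\calR_K$ and has the following property: for each rational $\theta \in (0,1)$ and all large $\ell$, every admissible pair $(F,G)$ satisfies $k := k_{\lfloor\theta J\rfloor} < \ell^{7/2}$. Fix such an $F$ and such a $\theta$. Fix also a closed annulus $\Omega$, centred at the origin, which surrounds $B$ and contains no zero of $F$. The estimates below may depend on $F$ and $\Omega$, but they are uniform in $G$.

    Truncate the second sum in \eqref{eq:expansion} after $k$ terms and multiply by $(z/\rho)^N$. This gives a rational function $A_1/A_2$, where $A_2(z) = \prod_{i \leq k}(1-z/p_i)$ and both polynomials have degree at most $2\ell^{7/2}$. Let $r := \ell^8$. By \eqref{eq:poles},
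    \[
        \abs{G/F - A_1/A_2} \leq (r/\rho)^N\rme^{C\ell}\epsilon^{\lfloor\theta J\rfloor} = 2^{-(\theta-o(1))\ell^4} \qquad \text{on } \Omega \cup (\Lambda \cap B_r).
    \]
    We also have $\abs{A_2} \leq (1+r/\rho)^k = 2^{o(\ell^4)}$ on $B_r$ and $\abs{A_2} \geq c^k = 2^{-o(\ell^4)}$ on $\Omega$. Since $\big\lvert\abs{G/F}-1\big\rvert \leq \ip{r}^K\epsilon^J$ on $\Lambda \cap B_r$, the real polynomial $W := \abs{A_1}^2 - \abs{A_2}^2$ satisfies $\abs{W} \leq 2^{-(\theta-o(1))\ell^4}$ there.

    Markov's inequality for the disc \cite{K28} states that $\abs{\nabla W} \leq (\deg W)^2r^{-1}\max_{B_r}\abs{W}$ on $B_r$. Here $(\deg W)^2/r \leq 16/\ell$, and every point of $B_r$ is within a bounded distance of $\Lambda \cap B_r$. It follows that $\max_{B_r}\abs{W} \leq 2\max_{\Lambda \cap B_r}\abs{W}$. Consequently,
    \[
        \big\lvert \abs{G/F} - 1 \big\rvert \leq 2^{-(\theta-o(1))\ell^4} \qquad \text{on } \Omega.
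    \]
    In particular, $\log\abs{G/F}$ is harmonic inside $\Omega$. Its gradient, whose length is the modulus of the logarithmic derivative of $G/F$, obeys a bound of the same form on the middle circle of $\Omega$. On this circle we therefore have
    \[
        \abs{G - \rme^{\rmi\alpha}F} \leq 2^{-(\theta-o(1))\ell^4}
    \]
    for some $\alpha \in \bbR$. By the maximum principle, the same holds on $B$.

    Now let $G = \calB g$. If $\delta = 0$, then $(F,G)$ is admissible for every $\ell$, and letting $\ell \to \infty$ gives $G \sim F$. If $\delta > 0$ is small, we take the largest $\ell$ with $\delta \leq 2^{-\ell^4}$ and obtain the bound $\delta^{\theta-o(1)}$. For $\delta \leq 1$ bounded away from zero, it suffices to recall that $\abs{G} \leq C\rme^\phi$. Since $\theta$ can be taken arbitrarily close to one, the proof is complete.
\end{proof}

\section{Non-uniqueness below density two}\label{sec:below}

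In this section $D^+(\Lambda) < 2-4b$ for some $b > 0$. We show that the sampled magnitudes of $\bfF$ can be perturbed freely. By duality, the obstruction would be a real linear relation between the functionals $\Phi \mapsto \Phi(\lambda)/\bfF(\lambda)$. Such a relation turns out to describe the phases of $\bfF$ at many points by too few parameters.

\subsection{A Gram determinant}

Let $S \subset \Lambda$ be finite and suppose that $F$ has no zero in $S$. We denote by $\Delta_S(F)$ the determinant of the real Gram matrix of the vectors $(F(\lambda)/\abs{F(\lambda)})\kappa_\lambda$, $\lambda \in S$.

\begin{lemma}\label{lem:gram}
    There is $C$ such that, for large $R$ and every $S \subset \Lambda \cap B_R$,
    \[
        \bbP\big( \norm{\bfF} \leq R \text{ and } \Delta_S(\bfF) < R^{-C\abs{S}} \big) \leq R^{-10}.
    \]
\end{lemma}

\begin{proof}
    Let $m := \abs{S} \geq 1$. Split $\Lambda$ into two sets $\Lambda_1,\Lambda_2$ of upper density less than one and put $S_i := S \cap \Lambda_i$. Splitting $\Lambda_1$ further into finitely many sparse classes, we see that Theorem~\ref{thm:seip}(b) holds for $\Lambda_2 \cup \{\lambda\}$ with a bound independent of $\lambda \in \Lambda_1$. By \eqref{eq:truncation}, each $\Pi_R\kappa_\lambda$ with $\lambda \in S_1$ is thus at distance at least $c$ from the span of the $\Pi_R\kappa_\mu$, $\mu \in S_2$.

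    A uniformly distributed unit vector $U \in \bbC^n$ satisfies $\bbP(\abs{\ip{U,x}}^2 \leq t\norm{x}^2) \leq nt$ for $x \neq 0$. We apply this with $t = R^{-6}$ in the orthogonal complement of that span within the range of $\Pi_R$. We obtain a polynomial $U_1$ of degree at most $R^3$ and norm one with
    \[
        U_1 = 0 \text{ on } S_2, \qquad \abs{\ip{U_1,\kappa_\lambda}} \geq cR^{-3} \text{ for } \lambda \in S_1.
    \]
    Exchanging the indices gives $U_2$.

    For $U \in \calF^2$, let $\calD(U)$ be the determinant of the real Gram matrix of the vectors $a_\lambda\kappa_\lambda$, $\lambda \in S$, where $a_\lambda := \ip{U,\kappa_\lambda}$. This is a real homogeneous polynomial of degree $2m$ in $U$. In the exterior algebra of $\calF^2 \oplus \calF^2$,
    \[
        \calD(U) = 2^{-m}\Big\lVert \bigwedge_{\lambda \in S} \big(a_\lambda\kappa_\lambda,\ \overline{a_\lambda}\,\kappa_{\overline\lambda}\big) \Big\rVert^2.
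    \]
    For $U = \rme^{\rmi t}U_1 + \rme^{-\rmi t}U_2$, the wedge product is a trigonometric polynomial in $t$. Its coefficient at $\rme^{\rmi mt}$ has squared norm
    \[
        \prod_{i=1,2} \Big( \det(\ip{\kappa_\lambda,\kappa_\mu})_{\lambda,\mu \in S_i} \prod_{\lambda \in S_i} \abs{\ip{U_i,\kappa_\lambda}}^2 \Big) \geq R^{-Cm}.
    \]
    So we can fix $t$ with $\calD(U) \geq R^{-Cm}$.

    Write $U = \sum_n \sigma_ny_ne_n$. Then $\norm{y}_2 \leq R^C$. The real Gaussian $\xi := \Re\sum_n \xi_n\overline{y_n}/\norm{y}_2$ has variance $\tfrac12$ and is independent of $\bfF - \xi U/\norm{y}_2$. Conditionally on the latter, $\calD(\bfF)$ is a polynomial in $\xi$ of degree $2m \leq CR^2$ with leading coefficient at least $R^{-Cm}$. With probability at least $1-R^{-10}$, the variable $\xi$ is at distance at least $R^{-13}$ from all roots, and then $\calD(\bfF) \geq R^{-Cm}$. Finally, $\calD(\bfF) \leq \norm{\bfF}^{2m}\Delta_S(\bfF)$.
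\end{proof}

\subsection{Absence of approximate relations}

Let $L \in \bbN$ and $F \in \calR_K$. An \emph{$L$-relation} for $F$ consists of a point $\lambda_0 \in \Lambda \cap B_{L^3}$ and a finitely supported real sequence $(\omega_\lambda)_{\lambda \in \Lambda}$ such that $\omega_{\lambda_0} = 1$, $\abs{\omega_\lambda} \leq \rme^{4\abs{\lambda-\lambda_0}}$, and
\begin{equation}\label{eq:relation}
    \Big\lvert \sum_{\lambda \in \Lambda} \omega_\lambda \frac{(\lambda-\lambda_0)^n\kappa_{\lambda_0}(\lambda)}{F(\lambda)} \Big\rvert \leq \rme^{-L^3/2}, \qquad 0 \leq n \leq 4L^2.
\end{equation}

\begin{proposition}\label{prop:relations}
    For large $L$, the probability that $\bfF$ lies in $\calR_K$ and has an $L$-relation is at most $L^{-2}$.
\end{proposition}

\begin{proof}
    Let $F \in \calR_K$ have an $L$-relation. We write $\mu = \lambda-\lambda_0$ for the points of $\Lambda-\lambda_0$ and put
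    \[
        \nu_\mu := \frac{\omega_\lambda\kappa_{\lambda_0}(\lambda)}{F(\lambda)}, \qquad \Xi(z) := \sum_\mu \frac{\nu_\mu}{z-\mu}.
    \]
    Then $\abs{\nu_0} \geq 1/K$ and $\abs{\nu_\mu} \leq L^C\rme^{5\abs{\mu}-\phi(\mu)}$.

    \emph{Step 1: $\Xi$ has few zeroes.} Choose $t \in [L,L+1]$, depending only on $\Lambda$, $\lambda_0$ and $L$, such that the circle $\abs{z} = t$ is at distance at least $L^{-2}$ from every $\mu$. With $n_0 := \lceil\pi L^2\rceil$,
    \[
        \Xi(z) = \sum_{n < n_0} z^{-n-1}\sum_\mu \nu_\mu\mu^n + \sum_\mu \frac{\nu_\mu}{z-\mu}\Big(\frac\mu z\Big)^{n_0}.
    \]
    We bound the first sum by \eqref{eq:relation}. For the second we use
    \[
        \pi L^2\log(x/L) - \tfrac\pi2x^2 \leq -\tfrac\pi2L^2 - \tfrac\pi2(x-L)^2, \qquad x > 0.
    \]
    This gives $\log\abs{\Xi} \leq -\tfrac\pi2L^2 + CL$ on $\abs{z} = t$.

    The function $\Theta(z) := \Xi(z)\prod_{\abs{\mu} < t}(z-\mu)$ is holomorphic on $B_t$. Let $n(x)$ count its zeroes in $B_x$ with multiplicity, and let $m(x)$ count the points $\mu$ in $B_x$. Jensen's formula for $z\Xi(z)$ yields
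    \[
        \int_0^t \frac{n(x)-m(x)+1}{x} \dd x \leq -\frac\pi2L^2 + CL.
    \]
    The integrand is at least $-Cx$ everywhere. Hence, for a sufficiently small constant $\beta > 0$, there is $r \in [\beta L,(1-\beta)L]$ with $n(r) \leq m(r) - (1-b)\pi r^2$. As $m(r) \leq (2-4b)\pi r^2$, the number $n := n(r)$ satisfies $2n \leq m(r) - 2b\pi r^2$. Put $r' := \lfloor r-\sqrt L\rfloor$ and $S := \Lambda \cap (\lambda_0+B_{r'})$. Since $\abs{S} \geq m(r) - CL^{3/2}$, we arrive at
    \begin{equation}\label{eq:deficit}
        2n \leq \abs{S} - b\beta^2L^2.
    \end{equation}

    \emph{Step 2: the phases of $F$ on $S$ have a short description.} Let $\zeta_1,\dots,\zeta_n$ be the zeroes of $\Theta$ in $B_r$. The function $\Theta(z)/\prod_i(z-\zeta_i)$ is bounded by $L^{CL^2}$ on $\abs{z} = t$, hence on $B_t$, and its modulus at the origin is at least $L^{-CL^2}$. On $B_r$ it equals $\rme^g$ with $g$ holomorphic. Write $g(z) = \sum_j g_j(z/r')^j$. Carath\'eodory's inequality gives $\abs{g_j} \leq L^3(r'/r)^j$ for $j \geq 1$. On $B_{r'}$, the terms with $j > L$ therefore contribute at most $L^4\rme^{-\sqrt L}$.

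    For $\lambda \in S$ we have $F(\lambda)\Theta(\mu) = \omega_\lambda\kappa_{\lambda_0}(\lambda)\prod(\mu-\mu')$, where the product is over $\mu' \neq \mu$ with $\abs{\mu'} < t$. Since $\omega_\lambda$ is real,
    \begin{equation}\label{eq:phases}
        \arg F(\lambda) \equiv \vartheta_\lambda - \Im g(\mu) - \sum_{i=1}^n \arg(\mu-\zeta_i) \pmod\pi,
    \end{equation}
    where $\vartheta_\lambda$ depends only on $\Lambda$, $\lambda_0$ and $L$. If $\omega_\lambda = 0$, then $\mu$ is one of the $\zeta_i$, and we give the undefined arguments values that make \eqref{eq:phases} true.

    Write $\zeta_i = \mu_i + x_i\rme^{\rmi\alpha_i}$, where $\mu_i$ is a nearest point of $S-\lambda_0$, $0 \leq x_i \leq 2L$ and $0 \leq \alpha_i < 2\pi$. If $x_i = 0$, let $\alpha_i$ be the value just chosen. Then $\arg(\mu_i-\zeta_i) \equiv \alpha_i$, and the other points of $S-\lambda_0$ are at distance at least $s_\Lambda/2$ from $\zeta_i$.

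    We attach a \emph{label} to $F$. It consists of $\lambda_0$, $r'$, $n$ and the $\mu_i$, together with the $2n+2L+1$ real numbers
    \[
        x_i,\ \alpha_i \quad (i \leq n), \qquad \Im g_0 \bmod \pi, \qquad \Re g_j,\ \Im g_j \quad (1 \leq j \leq L),
    \]
    rounded to multiples of $\tau := \exp(-L^{1/4})$. By \eqref{eq:phases}, the label determines $\arg F$ on $S$ modulo $\pi$, up to an error $L^C\tau$. For given $\lambda_0$, $r'$ and $n$, there are at most $L^{CL^2}\tau^{-2n-2L-1}$ labels.

    \emph{Step 3: each label is unlikely.} There are at most $CL^7$ possible sets $S$. We apply Lemma~\ref{lem:gram} to each with $R = 2L^3$. After discarding an event of probability at most $L^{-3}$, we need only consider $F \in \calR_K$ with $\Delta_S(F) \geq L^{-CL^2}$ for all these sets.

    For each label of such a function, choose one $F$ carrying it and put $u_\lambda := F(\lambda)/\abs{F(\lambda)}$. Every $\tilde F \in \calR_K$ with the same label satisfies
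    \[
        \abs{\Re\ip{\tilde F,\rmi u_\lambda\kappa_\lambda}} \leq L^C\tau, \qquad \lambda \in S.
    \]
    The real Gram matrix of the vectors $\rmi u_\lambda\kappa_\lambda$ has determinant $\Delta_S(F)$. Its eigenvalues are at most $\abs{S}$, so none is below $L^{-CL^2} \geq \rme^{-R}$. By Lemma~\ref{lem:smallball}, the label occurs with probability at most $L^{CL^2}\tau^{\abs{S}}$. Summing over all labels and using \eqref{eq:deficit}, we obtain at most $L^{CL^2}\tau^{b\beta^2L^2-2L-1} \leq L^{-3}$.
\end{proof}

\subsection{Interpolation of magnitudes}

\begin{theorem}\label{thm:interpolation}
    Let $\Lambda$ be separated with $D^+(\Lambda) < 2$. Almost surely, there is $\varepsilon > 0$ such that, for every real sequence with $\abs{y_\lambda} \leq \varepsilon\rme^{-5\abs{\lambda}}$, there is $G \in \calF^2$ with
    \[
        \abs{G(\lambda)}^2 = (1+y_\lambda)\abs{\bfF(\lambda)}^2, \qquad \lambda \in \Lambda.
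    \]
\end{theorem}

\begin{proof}
    By Lemma~\ref{lem:regular}, Proposition~\ref{prop:relations} and the Borel--Cantelli lemma, almost every realisation $F$ lies in some $\calR_K$ and has no $L$-relation for $L \geq L_0$. We may take $L_0$ large. Let $X \subset \calF^2$ be the Banach space of entire functions, and $Y$ the Banach space of real sequences, with the norms
    \[
        \norm{\Phi}_X := \sup_z \abs{\Phi(z)}\rme^{3\abs{z}-\phi(z)}, \qquad \norm{y}_Y := \sup_\lambda \abs{y_\lambda}\rme^{5\abs{\lambda}}.
    \]
    For finitely supported real $\omega$, put $\calL_\omega\Phi := \sum_\lambda \omega_\lambda\Phi(\lambda)/F(\lambda)$. We claim that
    \begin{equation}\label{eq:dual}
        \max_\lambda \abs{\omega_\lambda}\rme^{-4\abs{\lambda}} \leq \rme^{L_0^3}\norm{\calL_\omega}_{X^*}.
    \end{equation}
    Suppose not. Let the maximum be attained at $\lambda_0$ and normalise $\omega_{\lambda_0} = 1$, so that $\abs{\omega_\lambda} \leq \rme^{4\abs{\lambda-\lambda_0}}$. Let $L \geq L_0$ be the least integer with $L^3 \geq \abs{\lambda_0}$. Then $L_0^3 + \abs{\lambda_0} \geq (L-1)^3$. For $n \leq 4L^2$, the function $(z-\lambda_0)^n\kappa_{\lambda_0}(z)$ has norm at most $\rme^{3\abs{\lambda_0}}L^{CL^2}$ in $X$. Hence the left-hand side of \eqref{eq:relation} is at most $\rme^{-(L-1)^3}L^{CL^2} \leq \rme^{-L^3/2}$. We have found an $L$-relation, which is a contradiction.

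    Let $T\Phi := (\Re(\Phi(\lambda)/F(\lambda)))_\lambda$. By \eqref{eq:dual}, there is a constant $C_1$, depending on $F$, such that
    \[
        \sum_\lambda \omega_\lambda y_\lambda \leq \sup\Big\{ \sum_\lambda \omega_\lambda(T\Phi)_\lambda \Bigm| \norm{\Phi}_X \leq C_1\norm{y}_Y \Big\}
    \]
    for all $y \in Y$ and all finitely supported real $\omega$. By Montel's theorem, $T$ maps closed balls of $X$ to compact convex subsets of $\bbR^\Lambda$ with the product topology. The Hahn--Banach theorem therefore gives $Y \subset T(X)$.

    Equip $X_0 := \{\Phi \in X \mid T\Phi \in Y\}$ with the complete norm $\norm{\Phi}_X + \norm{T\Phi}_Y$. Since $\abs{\Phi(\lambda)/F(\lambda)}^2 \leq \ip{\lambda}^{2K}\rme^{-6\abs{\lambda}}\norm{\Phi}_X^2$, the map
    \[
        X_0 \to Y, \qquad \Phi \mapsto \big(\abs{1+\Phi/F}^2 - 1\big)\big|_\Lambda = 2T\Phi + \abs{\Phi/F}^2\big|_\Lambda,
    \]
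    is a continuous polynomial of degree two. Its derivative at zero is surjective. Graves' theorem \cite{G50} states that the image of a $C^1$ map between Banach spaces contains a neighbourhood of the image of any point at which the derivative is surjective. So every small $y \in Y$ is the image of some $\Phi$, and $G := F+\Phi$ has the required magnitudes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
    Apply Theorem~\ref{thm:interpolation} to $\Lambda \cup \{\lambda_*\}$, where $\lambda_* \notin \Lambda$, with $y = 0$ on $\Lambda$ and $y_{\lambda_*} = t$. For all small $t$ we obtain $G_t \in \calF^2$ with $\abs{G_t} = \abs{\bfF}$ on $\Lambda$. Since $\bfF(\lambda_*) \neq 0$ almost surely, these functions have pairwise different magnitudes at $\lambda_*$.
\end{proof}

\section{Further results}

\subsection{Category and measure}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
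    For $n \in \bbN$ and $z \in \mathbb{Q}+\rmi\mathbb{Q}$, consider the set of $F \in \calF^2$ for which there is $G$ with $\norm{G} \leq n$, $\abs{G} = \abs{F}$ on $\Lambda$, and $\big\lvert\abs{G(z)}-\abs{F(z)}\big\rvert \geq 1/n$. This set is closed, because balls of $\calF^2$ are weakly compact. Two entire functions whose magnitudes agree everywhere are equivalent, so the union of these sets corresponds to the complement of $\frE(\Lambda)$. Thus $\frE(\Lambda)$ is a $G_\delta$ set.

    If $D^-(\Lambda) > 1$, then $\frE(\Lambda)$ contains all finite linear combinations of Hermite functions \cite{W25} and is therefore residual. If $D^+(\Lambda) < 1$, then Theorem~\ref{thm:seip}(b), applied to $\Lambda$ with one point added, yields a non-zero $\Phi \in \calF^2$ vanishing on $\Lambda$. Every $F$ then shares its samples with $F+t\Phi$, and $F+t\Phi \not\sim F$ for large $t$. The remaining two assertions follow from Theorem~\ref{thm:main}, since $f_0$ is arbitrary: the required measure is the law of $\sum_n (n+2)^{-1}\xi_nh_n$.
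\end{proof}

\subsection{Signals of several variables}

The uniqueness statement extends to product sets, such as the rectangular lattices used for images. We use the Gaussian window on $\bbR^d$ and view $\bbR^{2d}$ as a product of $d$ time-frequency planes.

\begin{corollary}
    Let $\Lambda = \Lambda_1 \times \dots \times \Lambda_d$, where each $\Lambda_i \subset \bbR^2$ is separated with $D^-(\Lambda_i) > 2$. Let $f_0 \in L^2(\bbR^d)$, let $(\sigma_n)$ be as in \eqref{eq:noisy}, and let $\xi_\alpha$ be independent standard complex Gaussians. Then
    \[
        f_0 + \sum_{\alpha \in \bbN_0^d} \sigma_{\alpha_1}\cdots\sigma_{\alpha_d}\,\xi_\alpha\,h_{\alpha_1} \otimes \dots \otimes h_{\alpha_d}
    \]
    is almost surely determined on $\Lambda$ among all functions in $L^2(\bbR^d)$.
\end{corollary}

\begin{proof}
    Let $\bfF$ be the Bargmann transform of this signal. Fixing all variables but the $i$-th at points of the sets $\Lambda_j$ gives the Bargmann transform of a noisy signal in one variable. Almost surely, each of these countably many slices is determined on the corresponding $\Lambda_i$, and $\bfF$ has no zero on $\Lambda$. If $\abs{G} = \abs{\bfF}$ on $\Lambda$, then $G/\bfF$ is thus constant along every coordinate slice of $\Lambda$. So it equals a single unimodular constant on $\Lambda$. Theorem~\ref{thm:seip}(a), applied in one variable at a time, gives $G \sim \bfF$.
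\end{proof}

\begin{remark}
    We end with three comments on the scope of Theorem~\ref{thm:main}.
    \begin{enumerate}
        \item It leaves open the case $D^-(\Lambda) \leq 2 \leq D^+(\Lambda)$, which includes lattices of density exactly two.
        \item Part (ii) needs some lower bound on the noise. If $f_0 = 0$ and only finitely many $\sigma_n$ are non-zero, then density greater than one already suffices for uniqueness \cite{W25}.
        \item The estimate in part (i) is local in the time-frequency plane, and its constant depends on the signal. We make no claim about stability in the norm of $L^2(\bbR)$.
    \end{enumerate}
\end{remark}

\end{document}
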